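\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mhat}{\widehat M}
\newcommand{\Mbar}{\overline M}
\newcommand{\Sbar}{\overline\Sigma}
\newcommand{\chiorb}{\chi^{\mathrm{orb}}}
\newcommand{\delb}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{dfn}[subsubsection]{Definition}
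\newtheorem{rmk}[subsubsection]{Remark}

\title[CSCK metrics on polystable ruled surfaces]{An elementary construction of constant scalar curvature K\"ahler metrics on parabolically polystable ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rollin and Singer proved that the iterated blow-up of a non-sporadic parabolically polystable ruled surface carries a K\"ahler metric of constant scalar curvature. We give a short proof that quotes no gluing theorem. The K\"ahler class is chosen first, by the intermediate value theorem. The metric is then found using Hardy's inequality and hole-filling.
\end{abstract}
\maketitle

\section{Introduction}

Consider a ruled surface $M=\PP(E)\to\Sigma$ over a closed Riemann surface. A parabolic structure with rational weights determines an iterated blow-up $\Mhat$ of $M$. Rollin and Singer constructed K\"ahler metrics of constant scalar curvature\footnote{Abbreviated CSCK, or SFK if the constant is zero.} on $\Mhat$, first for stable parabolic structures \cite{RS1,RS2} and then for polystable ones \cite{RS3}. They view $\Mhat$ as the resolution of a CSCK orbifold and glue in the asymptotically locally Euclidean (ALE) metrics of Calderbank and Singer \cite{CS}.

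In the strictly polystable case a holomorphic vector field obstructs the gluing. The proof in \cite{RS3} adapts the obstructed gluing theory of Arezzo and Pacard \cite{AP2} to orbifolds, and has to determine the logarithmic term of the ALE potentials. Rollin \cite{R} later observed that it is simpler to combine Tipler's existence theorem for extremal metrics \cite{T} with a computation of the Futaki invariant. Arezzo, Della Vedova and Mazzieri \cite{ADM} developed that method for general resolutions. In each of these proofs, the analysis is delegated to a substantial existence theorem. In this paper we replace it by a few elementary estimates.

\subsection{Statement of results}
We give a new proof of the main theorem of \cite{RS3}. The terminology is explained in \S\ref{sec:par}.

\begin{theointro}[Rollin--Singer]\label{main}
Suppose that the ruled surface $M\to\Sigma$ is parabolically polystable, with rational weights, and is not sporadic. Then there is a CSCK metric on the iterated blow-up $\Mhat$, and it can be taken SFK when $\chiorb(\Sbar)<0$. If $M$ is strictly polystable, then $\Mhat$ also has a non-zero holomorphic vector field.
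\end{theointro}

The proof rests on two observations.

First, if an ALE metric of size $\epsilon$ is cut off at radius $\sqrt\epsilon$, the error in the scalar curvature is bounded and is supported in a set of volume $O(\epsilon^2)$. The Futaki invariant is therefore given, to leading order, by intersection numbers. No term of the ALE expansion needs to be computed.

Second, the linearized equation comes from the energy $\int|\delb\nabla^{1,0}\phi|^2$, which is scale invariant in real dimension four. Hardy's inequality and Hartogs' theorem make this energy uniformly coercive. Hole-filling then shows that it decays like a small power of the radius near the exceptional curves, and any such power suffices for the nonlinear problem. This takes the place of Fredholm theory on non-compact spaces, indicial roots and the matching of Cauchy data.

\begin{rmk}
Stable and strictly polystable surfaces are treated together, so the stable case is proved again rather than assumed. Apart from textbook material, we use the Mehta--Seshadri theorem, the explicit formula for the Calderbank--Singer metrics, and the fact that the Futaki invariant depends only on the K\"ahler class. The sources of the ideas are listed in \S\ref{sec:compare}.
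\end{rmk}

\subsection{An example}
Take two constant sections of $\CP^1\times\CP^1\to\CP^1$. On each of them mark one point of weight $\frac12$ and one of weight $\frac13$, using four different fibres. This is the structure by which \cite{RS3} obtains an SFK metric with circle symmetry on an $11$-point blow-up of $\CP^2$. The curves contracted in the orbifold are $(-2)$-curves and two $(-3)$-curves, one of the latter meeting each section. Our condition on the K\"ahler class says, to leading order, that the two $(-3)$-curves have equal area.

\section{Parabolic ruled surfaces}\label{sec:par}

\subsection{Definitions}
A \emph{parabolic structure} on $M$ is a choice of points $Q_1,\dots,Q_n\in M$ lying over distinct points $P_j\in\Sigma$, with weights $\alpha_j=p_j/q_j\in(0,1)$, written in lowest terms. Giving $P_j$ the order $q_j$ makes $\Sigma$ into an orbifold $\Sbar$, and
\[
\chiorb(\Sbar)=\chi(\Sigma)-\sum_j(1-1/q_j).
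\]
The \emph{slope} of a holomorphic section $S$ is
\[
\mu(S)=S^2+\sum_{Q_j\notin S}\alpha_j-\sum_{Q_j\in S}\alpha_j .
\]
The surface is \emph{stable} if all slopes are positive. It is \emph{strictly polystable} if all slopes are non-negative and two disjoint sections $S_1,S_2$ have slope zero. \emph{Polystable} means one or the other. In the strictly polystable case $S_1^2+S_2^2=0$, so adding the two slopes shows that every $Q_j$ lies on $S_1\cup S_2$.

\begin{dfn}
A strictly polystable surface is \emph{sporadic} if $\Sigma$ is not a sphere with exactly two marked points and if, possibly after exchanging $S_1$ and $S_2$, we have $\alpha_j=1/q_j$ for all $Q_j\in S_1$ and $\alpha_j=1-1/q_j$ for all $Q_j\in S_2$.
\end{dfn}

\subsection{The iterated blow-up and its contraction}\label{sec:blowup}
Let $Q$ have weight $\alpha=p/q$. Expand $q/p=[e_1,\dots,e_l]$ and $q/(q-p)=[e'_1,\dots,e'_m]$ as Hirzebruch--Jung continued fractions, with all entries at least $2$. One blows up $Q$, and then successive nodes of the fibre, until the fibre is a chain with self-intersections
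\[
-e_1,\ \dots,\ -e_l,\ -1,\ -e'_m,\ \dots,\ -e'_1,
\]
whose first curve is the proper transform of the original fibre. Doing this at every $Q_j$ defines $\Mhat$.

Contracting the chains on both sides of each $(-1)$-curve gives a surface $\Mbar$, with minimal resolution $\pi:\Mhat\to\Mbar$. To describe it, trivialize $M$ near the fibre as $\Delta\times\CP^1$, with coordinates $(u,v)$ such that $Q=(0,0)$. The blow-ups are toric, and the initial fan has rays $(0,-1),(1,0),(0,1)$. The relations $\nu_{i-1}+\nu_{i+1}=e_i\nu_i$ between consecutive rays, starting from $(0,-1)$ and $(1,0)$, show that the $(-1)$-curve has ray $(q,p)$. Hence $\Mbar$ is locally the orbifold $(\Delta\times\CP^1)/\ZZ_q$, where
\begin{equation}\label{eq:chart}
u=z^q,\qquad v=z^pw,\qquad (z,w)\sim(\zeta z,\zeta^{-p}w)\quad\text{for }\zeta^q=1 .
\end{equation}
There are two singular points on $z=0$. The point $w=0$ is resolved by the chain $(e'_i)$ and lies on the sections through $Q$. The point $w=\infty$ is resolved by the chain $(e_i)$ and lies on all other sections.

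Call a singular point \emph{crepant} if its chain consists of $(-2)$-curves. The point $w=0$ is crepant exactly when $\alpha=1/q$, and the point $w=\infty$ exactly when $\alpha=1-1/q$. So we have the following.

\begin{lemma}\label{lem:spor}
Let $M$ be strictly polystable and not sporadic, and suppose that $\Sigma$ is not a sphere with two marked points. Then the singular points of $\Mbar$ lie on $S_1\cup S_2$, and each of these sections contains one which is not crepant.\qed
\end{lemma}

\section{Flat bundles and K\"ahler orbifolds}

\subsection{The Mehta--Seshadri theorem}
We use the projective form of this theorem \cite{MS}; see \cite{B} for a proof in every genus.

\begin{theo}
If $M$ is polystable, then over $\Sigma\setminus\{P_j\}$ it is the flat $\CP^1$-bundle of a representation $\rho:\pi_1(\Sigma\setminus\{P_j\})\to\mathrm{SU}(2)/\ZZ_2$. Near each $P_j$, the coordinates $(u,v)$ can be chosen so that $w=u^{-\alpha_j}v$ is a multivalued flat fibre coordinate in which the Fubini--Study metric is standard. If $M$ is stable, $\rho$ fixes no point of $\CP^1$. Otherwise it fixes two antipodal points, which define $S_1$ and $S_2$.
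\end{theo}

Comparison with \eqref{eq:chart} shows that $\Mbar$ is a flat orbifold $\CP^1$-bundle over $\Sbar$.

\subsection{The orbifold metrics}
The monodromy around $P_j$ has order exactly $q_j$. So $\Sbar$ cannot be a sphere with one orbifold point, or with two of different orders. By uniformization it has a conformal metric $\omega_\Sigma$ of constant curvature, with the sign of $\chiorb(\Sbar)$. Let $\omega_F$ be a round metric on the fibre. If $\chiorb(\Sbar)<0$, we take the two curvatures to be opposite. The local products
\[
\bar\omega_b=b\,\omega_\Sigma+\omega_F,\qquad \tfrac12\le b\le 2,
\]
are CSCK metrics on $\Mbar$.

We normalize the scalar curvature as $s=g^{j\bar k}R_{j\bar k}$, so that $\int s=2\pi c_1\cdot[\omega]$, and write $\bar s$ for its value on $\bar\omega_b$. If $\chiorb(\Sbar)<0$, then
\begin{equation}\label{eq:b}
c_1(\Mbar)\cdot[\bar\omega_b]=\gamma\,(b-1)\quad\text{for some }\gamma>0 .
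\end{equation}
For $n=0$ we have $\Mhat=\Mbar$, and $\bar\omega_1$ is the required metric. From now on $n\geq1$.

\subsection{Symmetries}\label{sec:sym}
We choose a group $G$ of holomorphic isometries of $\Mbar$ and a function $h$, according to three cases.
\begin{enumerate}
\item[(i)] $M$ is stable. Take $G=\{1\}$ and $h=0$.
\item[(ii)] $\Sigma$ is a sphere with two marked points. Then $\rho$ has cyclic image, so $M$ is not stable, and $\Mbar=(\CP^1\times\CP^1)/\ZZ_q$ with the action \eqref{eq:chart}. Take $h=0$, and let $G$ be generated by $(z,w)\mapsto(1/z,1/w)$. This involution permutes the singular points freely.
\item[(iii)] $M$ is any other strictly polystable surface. Let $G$ be the circle rotating the fibres about $S_1$ and $S_2$. Let $h$ be the fibrewise height function, equal to $1$ on $S_1$ and $-1$ on $S_2$. It has mean zero, and $J\nabla h$ generates $G$.
\end{enumerate}
For a real function $\phi$ on a K\"ahler manifold, write $D\phi=\delb\nabla^{1,0}\phi$.

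\begin{lemma}\label{lem:ker}
Let $\phi$ be a $G$-invariant real function on the regular part of $(\Mbar,\bar\omega_b)$ with $D\phi=0$. Then $\phi$ is a linear combination of $1$ and $h$.
\end{lemma}
\begin{proof}
By Hartogs' theorem $\nabla^{1,0}\phi$ extends over the singular points. Recall that the real functions on the round sphere $S^2\subset\RR^3$ with holomorphic gradient are the restrictions of affine functions.

In case (ii), $\phi$ lifts to a sum of affine functions on the two spheres. Invariance under $\ZZ_q$ leaves only the constants and the two height functions, and $G$ changes the sign of both height functions.

In the other cases, $\nabla^{1,0}\phi$ projects to a holomorphic vector field on $\Sigma$ vanishing at the $P_j$. This field is zero, because $n\ge1$ and either the genus is positive or $n\ge3$. Thus $\phi$ is given by a $\rho$-invariant affine function on $S^2$. Its linear part vanishes in case (i). In case (iii) it is a multiple of $h$, since $\rho$ is non-trivial.
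\end{proof}

\section{Resolving the orbifold}

\subsection{The local models}
Each singularity of $\Mbar$ has the form $\CC^2/\Gamma$, with $\Gamma$ cyclic and diagonal. Let $Y$ be its minimal resolution, with exceptional curves $E_i$, and write $K_Y=\pi^*K-\sum c_iE_i$. We put $r=|z|$ on $\CC^2$, and also regard $r$ as a function on $Y$. The following facts are checked in \S\ref{sec:ale}.

\begin{prop}\label{prop:ale}
There is an SFK metric $\eta$ on $Y$, invariant under the diagonal torus, such that for large $r$
\[
\eta=\ddb\big(\tfrac12r^2+\psi\big),\qquad |\nabla^k\psi|\le C_kr^{-k}\quad(k\ge1),
\]
with $\psi$ torus-invariant. The number $\tau=\sum c_i\int_{E_i}\eta$ is non-negative, and is positive unless the singularity is crepant.
\end{prop}

Fix such a model $(Y_x,\eta_x)$, with number $\tau_x$, for each singular point $x$.

\subsection{The approximate solution}
Multiply $\omega_\Sigma$ and $\omega_F$ by one large constant. Then the points $x$ have disjoint product charts $\{r<2\}/\Gamma$ in which
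\[
\bar\omega_b=\ddb\big(\tfrac12r^2+\psi_0\big),
\]
where $\psi_0=O(r^4)$ is smooth and torus-invariant. Write $B_x(R)$ for the subset $\{r<R\}$ of $\Mhat$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

The parameters of the construction are a small $\epsilon>0$, the number $b$, and numbers $t_x$ in a fixed compact subset of $(0,\infty)$. \emph{All constants below are independent of these parameters.}

Set $\epsilon_x=\epsilon\sqrt{t_x}$, and identify $B_x(2)$ with an open subset of $Y_x$ by $z\mapsto z/\epsilon_x$. For $r\ge\sqrt\epsilon$ we can write $\epsilon_x^2\eta_x=\ddb(\frac12r^2+\psi_1)$, where $\psi_1$ has mean zero on $r=\sqrt\epsilon$. On the annulus $\sqrt\epsilon\le r\le2\sqrt\epsilon$,
\[
|\nabla^k\psi_0|+|\nabla^k\psi_1|\le C_k\,\epsilon^2r^{-k}\qquad(k\ge0).
\]
Define $\omega$ to be $\epsilon_x^2\eta_x$ on $B_x(\sqrt\epsilon)$, to be $\bar\omega_b$ outside the sets $N_x=B_x(2\sqrt\epsilon)$, and to be
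\[
\ddb\Big(\tfrac12r^2+\chi(r/\sqrt\epsilon)\,\psi_1+\big(1-\chi(r/\sqrt\epsilon)\big)\psi_0\Big)
\]
in between. This is a $G$-invariant K\"ahler form on $\Mhat$, provided that in case (ii) we make the same choices at points exchanged by $G$.

The length scale of $\omega$ is the function $\ell$ equal to $\max(r,\epsilon)$ on each $B_x(1)$ and to $1$ elsewhere. The following properties are immediate from the construction.
\begin{enumerate}
\item[(A)] For a small fixed $c>0$, let $B_y$ be the ball of radius $c\,\ell(y)$ about $y$. Its double $2B_y$ lies in a holomorphic chart in which $\ell(y)^{-2}\omega$ is uniformly positive and bounded in every $C^k$.
\item[(B)] On $\epsilon\le r\le1$, the metric $\omega$ is uniformly equivalent to the Euclidean one, and differs from it by $O(\epsilon^2r^{-2}+r^2)$. Hence $N_x$ has volume $O(\epsilon^2)$, and its volumes for $\omega$ and $\bar\omega_b$ differ by $O(\epsilon^3)$.
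\item[(C)] The scalar curvature $s$ of $\omega$ equals $\bar s$ outside the $N_x$, and $\ell^k|\nabla^ks|\le C_k$ for all $k\ge0$.
\end{enumerate}

In case (iii), $N_x$ is simply connected with connected boundary. So the function $h$ outside the $N_x$ extends to a Hamiltonian $\hat h$ for the circle action on $(\Mhat,\omega)$. The generator has length at most $C\ell$, whence
\begin{equation}\label{eq:h}
D\hat h=0,\qquad |d\hat h|\le C\ell,\qquad \hat h=h(x)+O(\epsilon)\ \text{ on }N_x .
\end{equation}
In cases (i) and (ii), put $\hat h=0$. Let $\cH$ be the span of $1$ and $\hat h$.

\subsection{Choice of the K\"ahler class}
Let $\hat s$ be the mean of $s$, and let
\[
\cF=\int_{\Mhat}(s-\hat s)\,\hat h
\]
be the Futaki invariant. It is unchanged when $\omega$ is replaced by a cohomologous $G$-invariant K\"ahler form and $\hat h$ by the corresponding Hamiltonian \cite{F}, \cite[Ch.~4]{Sz2}.

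\begin{prop}\label{prop:class}
For every small $\epsilon$, the parameters $b$ and $t_x$ can be chosen so that $\cF=0$ and, if $\chiorb(\Sbar)<0$, so that also $\hat s=0$.
\end{prop}
\begin{proof}
The class $[\omega]-\pi^*[\bar\omega_b]$ vanishes outside the $N_x$, so it is a combination of exceptional curves. These are orthogonal to all pulled-back classes. Therefore
\begin{equation}\label{eq:c1}
c_1(\Mhat)\cdot[\omega]=c_1(\Mbar)\cdot[\bar\omega_b]+\epsilon^2\sum_xt_x\tau_x .
\end{equation}
If $\chiorb(\Sbar)<0$, we set $b=1-\gamma^{-1}\epsilon^2\sum t_x\tau_x$, which gives $\hat s=0$ by \eqref{eq:b}. Otherwise we set $b=1$. In cases (i) and (ii) we take all $t_x=1$, and there is nothing more to prove.

Consider case (iii). Apply the same computation \eqref{eq:c1} to the orbifold in which only the point $x$ has been resolved. It says that the integrals of the scalar curvatures of $\omega$ and $\bar\omega_b$ over $N_x$ differ by $2\pi\epsilon^2t_x\tau_x$. By (B),
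\[
\int_{N_x}(s-\bar s)=2\pi\epsilon^2t_x\tau_x+O(\epsilon^3).
\]
In particular $\hat s-\bar s=O(\epsilon^2)$. Also $\int\hat h=O(\epsilon^2)$, since $h$ has mean zero on $\Mbar$. Using (B), (C) and \eqref{eq:h}, we obtain
\begin{equation}\label{eq:fut}
\begin{split}
\cF&=\sum_x\int_{N_x}(s-\bar s)\,\hat h+(\bar s-\hat s)\int\hat h\\
&=2\pi\epsilon^2\sum_xt_x\tau_x\,h(x)+O(\epsilon^3).
\end{split}
\end{equation}
Let $T_i$ be the sum of the $\tau_x$ over $x\in S_i$. By Lemma~\ref{lem:spor} and Proposition~\ref{prop:ale}, $T_1$ and $T_2$ are positive. Take $t_x=t/T_1$ on $S_1$ and $t_x=1/T_2$ on $S_2$, with $t\in[\frac12,2]$. Then
\[
\cF=2\pi\epsilon^2(t-1)+O(\epsilon^3).
\]
For small $\epsilon$ this continuous function of $t$ changes sign, so it has a zero.
\end{proof}

\subsection{The linear estimate}
Let $K=\{\ell\ge\frac12\}$. Call a real function $\phi$ \emph{normalized} if it is $G$-invariant and $\int_K\langle d\phi,dh\rangle=0$. Any invariant function can be normalized by subtracting a multiple of $\hat h$.

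We shall twice use the following consequence of the interior estimate for $\delb$ and Rellich's lemma. If vector fields $V_k$ are bounded in $L^2_{\rm loc}$ and $\delb V_k\to0$ in $L^2_{\rm loc}$, then a subsequence converges in $L^2_{\rm loc}$ to a holomorphic field.

\begin{lemma}\label{lem:hardy}
For small $\epsilon$, every vector field $V$ of type $(1,0)$ on $\Mhat$ and every normalized function $\phi$ satisfy
\begin{align}
\int\ell^{-2}|V|^2&\le C\int|\delb V|^2+C\int_K|V|^2,\label{eq:hardy}\\
\int\ell^{-2}|d\phi|^2&\le C\int|D\phi|^2.\label{eq:coer}
\end{align}
\end{lemma}
\begin{proof}
For a compactly supported function $F$ on $\CC^2$, Hardy's inequality and an integration by parts give
\[
\int r^{-2}|F|^2\le\int|dF|^2=2\int|\delb F|^2 .
\]
Apply this to the components of $\chi(2r)(1-\chi(r/\epsilon))V$ in each orbifold chart. By (B), we obtain \eqref{eq:hardy} with the additional terms $C\int_{B_x(2\epsilon)}\ell^{-2}|V|^2$ on the right.

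Suppose that \eqref{eq:hardy} fails. Then along a sequence $\epsilon\to0$ there are fields for which the left side is $1$ and both integrals on the right tend to $0$. After passing to a subsequence, the additional term at some fixed $x$ is bounded below. Regard the fields $\epsilon^2V$ as fields on $(Y_x,\eta_x)$. A subsequence converges to a non-zero holomorphic field $V_\infty$ with
\[
\int_{r>1}r^{-2}|V_\infty|^2<\infty .
\]
Lift $V_\infty$ to $\CC^2\setminus\{0\}$. Its components are entire by Hartogs' theorem, and tend to zero at infinity by the mean value inequality. So $V_\infty=0$, a contradiction.

Suppose next that \eqref{eq:coer} fails. Take a sequence with $\epsilon\to0$ and $b$ convergent, for which the left side is $1$ and $\int|D\phi|^2\to0$. By \eqref{eq:hardy}, $\int_K|d\phi|^2$ is bounded below. After subtracting constants, a subsequence converges in $W^{1,2}_{\rm loc}$ on the regular part of $\Mbar$. The limit is a non-constant normalized solution of $D\phi=0$, contrary to Lemma~\ref{lem:ker}.
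\end{proof}

Let $L=\operatorname{Re}D^*D$. This is a self-adjoint elliptic operator of order four on real functions, and $\int\phi'L\phi=\operatorname{Re}\int\langle D\phi,D\phi'\rangle$. For $0<\delta<1$, set
\begin{align*}
\|f\|_0&=\sup_y\ \ell(y)^{4-\delta}\,\|f\|_{C^{0,1/2}(B_y)},\\
\|\phi\|_4&=\sup_y\ \ell(y)^{-\delta}\,\|\phi-\phi(y)\|_{C^{4,1/2}(B_y)},
\end{align*}
where the H\"older norms are taken in the charts of (A). The second expression is a norm on functions modulo constants.

\begin{prop}\label{prop:lin}
There is $\delta\in(0,1)$ such that the following holds for all small $\epsilon$. If $f\in C^{0,1/2}$ is $G$-invariant and $L^2$-orthogonal to $\cH$, then $L\phi=f$ has a normalized solution, unique up to a constant, and $\|\phi\|_4\le C\|f\|_0$.
\end{prop}
\begin{proof}
By \eqref{eq:coer}, the kernel of $L$ on invariant functions is $\cH$. This gives existence and uniqueness. For the estimate, assume $\|f\|_0=1$. Until $\delta$ is chosen, only constants marked $C_\delta$ may depend on it. For $\Omega\subset\Mhat$ put
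\[
E(\Omega)=\int_\Omega\big(|D\phi|^2+\ell^{-2}|d\phi|^2\big).
\]
Fix a singular point $x$. For $\epsilon\le R\le\frac14$, let $A_R=B_x(2R)\setminus B_x(R)$ and let $c_R$ be the mean of $\phi$ on $A_R$. Abbreviate $E(B_x(R))$ to $E(R)$.

\emph{Step 1: Poincar\'e inequalities.} Divide $B_x(2R)$ into the annuli $A_R$, $A_{R/2}$, \dots, $A_{R'}$ and the core $B_x(R')$, where $\epsilon\le R'<2\epsilon$. Each piece has volume comparable to $\ell^4$. If $\Omega$ is one piece or the union of two consecutive pieces, and $\phi_\Omega$ is the mean of $\phi$ there, then by scaling
\begin{equation}\label{eq:poinc}
\int_\Omega\ell^{-4}|\phi-\phi_\Omega|^2\le C\int_\Omega\ell^{-2}|d\phi|^2\le C\,E(\Omega).
\end{equation}
So the mean of $|\phi-c_R|$ on the $k$-th piece is at most $Ck\,E(2R)^{1/2}$. The weight $\ell^{\delta-4}$ has integral at most $C(2^{-k}R)^\delta$ on that piece. Since $|f|\le\ell^{\delta-4}$, summing over $k$ gives
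\begin{equation}\label{eq:chain}
\int_{B_x(2R)}|f|\,|\phi-c_R|\le C_\delta R^\delta E(2R)^{1/2}.
\end{equation}

\emph{Step 2: the total energy.} The same argument, with $K$ as the first piece, gives $\int|f|\,|\phi-\phi_K|\le C_\delta E(\Mhat)^{1/2}$. By \eqref{eq:coer},
\[
E(\Mhat)\le C\int|D\phi|^2=C\int f\,(\phi-\phi_K)\le C_\delta E(\Mhat)^{1/2}.
\]
Hence $E(\Mhat)\le C_\delta$.

\emph{Step 3: hole-filling.} The function $\phi_R=\chi(r/R)(\phi-c_R)$ vanishes on $K$ and equals $\phi-c_R$ on $B_x(R)$. So \eqref{eq:hardy} gives $E(R)\le C\int|D\phi_R|^2$. Testing $L\phi=f$ against $\phi_R$, we have
\[
\int|D\phi_R|^2=\int f\phi_R+\operatorname{Re}\int_{A_R}\langle D\phi_R-D\phi,D\phi_R\rangle .
\]
On $A_R$,
\[
|D\phi_R|\le C\big(|D\phi|+R^{-1}|d\phi|+R^{-2}|\phi-c_R|\big),
\]
so by \eqref{eq:poinc} the last integral is at most $C\,E(A_R)$. Together with \eqref{eq:chain} this yields
\[
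E(R)\le C_0\big(E(2R)-E(R)\big)+C_\delta R^\delta E(2R)^{1/2},
\]
where $C_0$ is independent of $\delta$. Add $C_0E(R)$ to both sides, and bound the last term by $\frac12E(2R)+C_\delta R^{2\delta}$. The result is
\[
E(R)\le\theta\,E(2R)+C_\delta R^{2\delta},\qquad\theta=\frac{2C_0+1}{2C_0+2}<1 .
\]
Now fix $\delta\in(0,1)$ with $4^\delta\theta<1$. The function $e(R)=R^{-2\delta}E(R)$ satisfies $e(R)\le4^\delta\theta\,e(2R)+C$, and is bounded on $[\frac14,\frac12]$ by Step 2. It is therefore bounded on $[\epsilon,\frac12]$.

\emph{Step 4: Schauder estimates.} We have shown that $E(2B_y)\le C\ell(y)^{2\delta}$ for every $y$. Pass to the metric $\ell(y)^{-2}\omega$ on $2B_y$. There $\|d\phi\|_{L^2}\le C\ell(y)^\delta$, and the right side of the equation becomes $\ell(y)^4f$, whose $C^{0,1/2}$ norm is at most $C\ell(y)^\delta$. By (A), the Poincar\'e inequality and the interior Schauder estimate give $\|\phi-\phi(y)\|_{C^{4,1/2}(B_y)}\le C\ell(y)^\delta$.
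\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose the parameters by Proposition~\ref{prop:class}, and $\delta$ by Proposition~\ref{prop:lin}. Let $\Pi$ be the $L^2$ projection onto $\cH^\perp$. It is uniformly bounded for $\|\cdot\|_0$. Indeed $\int|f|\le C\|f\|_0$, the functions $1$ and $\hat h$ are bounded in $C^1$, and their inner products differ by $o(1)$ from those of $1$ and $h$ on $\Mbar$. For invariant $f$, let $Pf$ be the normalized solution of $L\phi=\Pi f$. Then $\|Pf\|_4\le C\|f\|_0$.

Put $\omega_\phi=\omega+\ddb\phi$. The standard variation formula \cite[Ch.~4]{Sz2} says that
\[
s(\omega_\phi)=s-L\phi+\cR(\phi),
\]
where $\cR(\phi)$ is the sum of $\frac12\langle ds,d\phi\rangle$ and a term vanishing to second order at $\phi=0$.

Since $ds$ is supported where $\ell\le2\sqrt\epsilon$, property (C) gives $\|\langle ds,d\phi\rangle\|_0\le C\epsilon\|\phi\|_4$. For the second-order term, rescale $B_y$ as in (A). The potential becomes $\ell(y)^{-2}(\phi-\phi(y))$, whose $C^{4,1/2}$ norm is at most $\epsilon^{\delta-2}\|\phi\|_4$. The scalar curvature is multiplied by $\ell(y)^2$, and is a smooth function of the $4$-jet of the potential. Consequently
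\begin{equation}\label{eq:lip}
\|\cR(\phi)-\cR(\phi')\|_0\le C\Big(\epsilon+\epsilon^{\delta-2}\big(\|\phi\|_4+\|\phi'\|_4\big)\Big)\|\phi-\phi'\|_4 ,
\end{equation}
as long as $\epsilon^{\delta-2}(\|\phi\|_4+\|\phi'\|_4)$ is small. Finally, (C) gives
\[
\|s-\bar s\|_0\le C(\sqrt\epsilon)^{4-\delta}=C\epsilon^{2-\delta/2}.
\]

Consider the map $\phi\mapsto P\big(s-\bar s+\cR(\phi)\big)$ on normalized $C^{4,1/2}$ functions modulo constants. Restrict it to the ball $\|\phi\|_4\le C_1\epsilon^{2-\delta/2}$, with $C_1$ large and fixed. By \eqref{eq:lip} its Lipschitz constant there is $O(\epsilon^{\delta/2})$. So for small $\epsilon$ it is a contraction of this ball. Its fixed point $\phi$ satisfies $|\omega_\phi-\omega|\le C\epsilon^{\delta/2}$ and $s(\omega_\phi)\in\cH$, say
\[
s(\omega_\phi)=\lambda_0+\lambda_1\hat h .
\]
By elliptic regularity $\omega_\phi$ is a smooth K\"ahler form. In cases (i) and (ii) it is CSCK.

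In case (iii), the circle action has Hamiltonian $h_\phi=\hat h+\frac12\langle d\hat h,d\phi\rangle$ for $\omega_\phi$, and $h_\phi-\hat h\to0$ uniformly as $\epsilon\to0$. Compute $\cF$ using $\omega_\phi$. If $a$ is the mean of $\hat h$ for this metric, then
\[
0=\cF=\lambda_1\int_{\Mhat}(\hat h-a)\,h_\phi\,\frac{\omega_\phi^2}{2}=\lambda_1\Big(\int_{\Mbar}h^2+o(1)\Big).
\]
Hence $\lambda_1=0$ for small $\epsilon$, and $\omega_\phi$ is again CSCK.

In every case the scalar curvature equals $\hat s$, which we arranged to be zero when $\chiorb(\Sbar)<0$. Lastly, if $M$ is strictly polystable, the fibrewise $\CC^*$-action fixing $S_1$ and $S_2$ fixes the centre of every blow-up. It lifts to $\Mhat$ and provides the holomorphic vector field.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:compare}

\subsection{What is borrowed}
The orbifold $\Mbar$, the involution in case (ii) and the balancing of $S_1$ against $S_2$ are due to Rollin and Singer \cite{RS1,RS2,RS3}.

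Solving the equation modulo Hamiltonians is familiar from the theory of extremal metrics \cite{LS,APS,Sz1}. Rollin \cite{R} first combined it with the Futaki invariant in the present problem, and his is the closest earlier proof. Formula \eqref{eq:fut} is the leading term of the expansion obtained in \cite{ADM}. Up to a negative factor, $\tau$ is the mass of $\eta$, and the topological explanation of its sign is due to Hein and LeBrun \cite{HL}.

Cutting off potentials and applying a contraction is standard; see \cite{Sz1,BR}. Fine \cite{Fi} estimated $D$ through the operator $\delb$ on vector fields in a different degeneration. Hole-filling is Widman's device \cite{W}.

\subsection{What is different}
The earlier proofs obtain the metric from the gluing theorems of \cite{AP1,AP2,T,ALM}, which rest on the mapping properties of $L$ on punctured and ALE spaces. The extremal metrics they need can now also be obtained from the variational theorem of Boucksom, Jonsson and Trusiani \cite{BJT}, which relies on pluripotential theory and a priori estimates of Chen--Cheng type.

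Here Lemma~\ref{lem:hardy} and Proposition~\ref{prop:lin} replace that theory, and $L$ is inverted only on the compact manifold $\Mhat$. Because the class is fixed beforehand, the nonlinear equation is solved only once. We need neither a family of solutions nor the openness of the extremal cone, and the SFK statement needs no separate analysis. The argument is specific to complex dimension two.

\begin{rmk}
The exclusion of sporadic structures enters only through the positivity of $T_1$ and $T_2$ in Proposition~\ref{prop:class}. We make no claim about the sporadic case.
\end{rmk}

\section{The Calderbank--Singer metrics}\label{sec:ale}

It remains to prove Proposition~\ref{prop:ale}.

\subsection{The explicit formula}
In the coordinates dual to $(z_1,z_2)$, let
\[
\nu_0=(0,1),\quad\nu_1,\ \dots,\ \nu_k,\quad\nu_{k+1}=(1,0)
\]
be the primitive ray generators of the fan of $Y$. Write $\nu_i=(\nu_i',\nu_i'')$, and let $E_i$ correspond to $\nu_i$ for $1\le i\le k$. Given real numbers $a_0<\dots<a_k$, define on the half-plane $\{(H,\sigma):\sigma>0\}$
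\[
R_i=\sqrt{(H+a_i)^2+\sigma^2},\qquad U_i^\pm=R_i\pm(H+a_i),
\]
and put $*df=\sigma(f_\sigma\,dH-f_H\,d\sigma)$.

We quote the metrics of \cite{CS}, which come from Joyce's ansatz \cite{J}, in the form given by Abreu and Sena-Dias \cite[Theorem~4.1, with $\nu=0$]{AS}. Our choice of basis only rescales the metric.

\begin{theo}
For suitable $a_0<\dots<a_k$, the equations
\[
(\log|z_1|,\log|z_2|)=(\xi_1,\xi_2)=\nu_0\log\sigma+\frac12\sum_{i=0}^k(\nu_{i+1}-\nu_i)\log U_i^+,
\]
\[
dI_1=*d\xi_2,\qquad dI_2=-*d\xi_1,\qquad\eta=\sum_{j=1}^2dI_j\wedge d\arg z_j
\]
define a torus-invariant SFK metric which extends smoothly to $Y$.
\end{theo}

\subsection{Decay}
We have $U_i^+U_i^-=\sigma^2$ and $*d\log U_i^\pm=\mp dU_i^\mp$. Set
\[
\Lambda_i=\frac{U_{i-1}^+}{U_i^+}=\frac{U_i^-}{U_{i-1}^-}=\frac{R_{i-1}+R_i-(a_i-a_{i-1})}{R_{i-1}+R_i+(a_i-a_{i-1})} .
\]
With sums and products over $1\le i\le k$, the formulas become
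\begin{align*}
|z_1|^2&=U_k^+\prod\Lambda_i^{\nu_i'},&2I_1&=U_0^++\sum\nu_i''\,(U_i^+-U_{i-1}^+),\\
|z_2|^2&=U_0^-\prod\Lambda_i^{\nu_i''},&2I_2&=U_k^-+\sum\nu_i'\,(U_{i-1}^--U_i^-).
\end{align*}
Use $(U_0^+,U_0^-)$ as coordinates on the closed quadrant, so that $2R_0=U_0^++U_0^-$. Let $\cO_m$ denote any function which, for large $R_0$, is smooth up to the edges and has $j$-th derivatives $O(R_0^{m-j})$ for all $j\geq0$. Since
\[
R_i^2=R_0^2+(a_i-a_0)(U_0^+-U_0^-)+(a_i-a_0)^2,
\]
we have $R_i=R_0+\cO_0$ and $\Lambda_i=1+\cO_{-1}$. Hence $|z_1|^2$ and $2I_1$ both have the form $U_0^+(1+\cO_{-1})$, while $|z_2|^2$ and $2I_2$ have the form $U_0^-(1+\cO_{-1})$.

In particular, the map $(U_0^+,U_0^-)\mapsto(|z_1|^2,|z_2|^2)$ preserves the edges and differs from the identity by $\cO_0$. Near infinity it has an inverse of the same kind. In terms of $z$, therefore,
\[
2I_j=|z_j|^2(1+\beta_j),\qquad|\nabla^m\beta_j|\le C_m\,r^{-2-m}\quad(m\ge0).
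\]
The form $2\sum I_j\,d\xi_j$ is closed because $\eta$ has type $(1,1)$, and any primitive of it is a K\"ahler potential for $\eta$. Writing this primitive as $\frac12r^2+\psi$, we find
\[
d\psi=\tfrac12\big(\beta_1\,d|z_1|^2+\beta_2\,d|z_2|^2\big),
\]
which gives the required estimates.

\subsection{The sign of $\tau$}
Let $n_i=\nu_i'+\nu_i''>0$. The toric formula for discrepancies gives $c_i=1-n_i$. If $E_i^2=-e_i$, then
\[
n_{i-1}+n_{i+1}=e_in_i\ge2n_i .
\]
So the sequence $(n_i)$ is convex, with $n_0=n_{k+1}=1$. It follows that all $c_i\ge0$, and that they all vanish only if every $e_i=2$. Since each $E_i$ has positive area, this completes the proof of Proposition~\ref{prop:ale}.\qed

\begin{thebibliography}{99}
\bibitem{AS} M.~Abreu and R.~Sena-Dias, \emph{Scalar-flat K\"ahler metrics on non-compact symplectic toric $4$-manifolds}, Ann. Global Anal. Geom. 41 (2012); arXiv:0910.5466.
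\bibitem{ADM} C.~Arezzo, A.~Della Vedova and L.~Mazzieri, \emph{K-stability, Futaki invariants and cscK metrics on orbifold resolutions}, arXiv:1808.08420.
\bibitem{ALM} C.~Arezzo, R.~Lena and L.~Mazzieri, \emph{On the resolution of extremal and constant scalar curvature K\"ahler orbifolds}, arXiv:1507.04729.
\bibitem{AP1} C.~Arezzo and F.~Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.
\bibitem{AP2} C.~Arezzo and F.~Pacard, \emph{Blowing up K\"ahler manifolds with constant scalar curvature II}, Ann. of Math. 170 (2009), 685--738.
\bibitem{APS} C.~Arezzo, F.~Pacard and M.~Singer, \emph{Extremal metrics on blowups}, Duke Math. J. 157 (2011), 1--51.
\bibitem{B} O.~Biquard, \emph{Fibr\'es paraboliques stables et connexions singuli\`eres plates}, Bull. Soc. Math. France 119 (1991), 231--257.
\bibitem{BR} O.~Biquard and Y.~Rollin, \emph{Smoothing singular constant scalar curvature K\"ahler surfaces and minimal Lagrangians}, Adv. Math. 285 (2015).
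\bibitem{BJT} S.~Boucksom, M.~Jonsson and A.~Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.
\bibitem{CS} D.~Calderbank and M.~Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. 156 (2004), 405--443.
\bibitem{Fi} J.~Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004), 397--432.
\bibitem{F} A.~Futaki, \emph{On compact K\"ahler manifolds of constant scalar curvatures}, Proc. Japan Acad. Ser. A 59 (1983), 401--402.
\bibitem{HL} H.-J.~Hein and C.~LeBrun, \emph{Mass in K\"ahler geometry}, Comm. Math. Phys. 347 (2016), 183--221.
\bibitem{J} D.~Joyce, \emph{Explicit construction of self-dual $4$-manifolds}, Duke Math. J. 77 (1995), 519--552.
\bibitem{LS} C.~LeBrun and S.~Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994), 298--336.
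\bibitem{MS} V.~Mehta and C.~Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980), 205--239.
\bibitem{R} Y.~Rollin, \emph{K-stability and parabolic stability}, arXiv:1303.2332.
\bibitem{RS1} Y.~Rollin and M.~Singer, \emph{Non-minimal scalar-flat K\"ahler surfaces and parabolic stability}, Invent. Math. 162 (2005), 235--270.
\bibitem{RS2} Y.~Rollin and M.~Singer, \emph{Construction of K\"ahler surfaces with constant scalar curvature}, J. Eur. Math. Soc. 11 (2009), 979--997.
\bibitem{RS3} Y.~Rollin and M.~Singer, \emph{Constant scalar curvature K\"ahler surfaces and parabolic polystability}, J. Geom. Anal. 19 (2009); arXiv:math/0703212.
\bibitem{Sz1} G.~Sz\'ekelyhidi, \emph{On blowing up extremal K\"ahler manifolds}, Duke Math. J. 161 (2012); arXiv:1010.5130.
\bibitem{Sz2} G.~Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.
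\bibitem{T} C.~Tipler, \emph{Extremal K\"ahler metrics on blow-ups of parabolic ruled surfaces}, arXiv:1104.4315.
\bibitem{W} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.
\end{thebibliography}

\end{document}
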